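\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\KK}[1]{\textup{($\mathscr{K}#1$)}}

\title{A short proof of the phase classification\\ of the Segregated $\Lambda$-coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Freeman's classification of the Segregated $\Lambda$-coalescent into five phases, for every segregated space and every sequence of rates. The proof consists of four elementary lemmas and quotes no theorem on branching processes or percolation.

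The original statement needs two corrections, both in the critical phase. The formula for the critical time is printed as its reciprocal, and the dust may survive until the critical time. We show that it does so with positive probability exactly when an explicit series converges.
\end{abstract}

\section{Introduction}

The $\Lambda$-coalescent of \citet{DK1999}, \citet{P1999} and \citet{S1999} describes the genealogy of a population in which many lineages can merge at once. It takes no account of where the individuals live. \citet{F2015} introduced a spatial counterpart, the Segregated $\Lambda$-coalescent, in which a continuum is divided into nested regions and each merger collects all the particles in one region.

Freeman's main theorem sorts these models into five phases. The phases are distinguished by the size and lifetime of the \emph{dust}, which is the set of particles that have merged with no other, and by the number of non-singleton blocks. His proof draws on several theorems about Galton--Watson processes in varying environments (GWVEs). It first treats spaces whose regions are closed, and then needs further arguments for the general case.

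In this article we treat all spaces at once, and the deepest result that we quote is L\'evy's zero-one law. The main simplification is that we only identify the dust up to a countable set. Once this is done, almost nothing about the motion of the particles is needed.

We recall the model in Sections \ref{spacesec} and \ref{modelsec} and state the results in Section \ref{ressec}. Sections \ref{compsec} and \ref{connsec} discuss earlier work, including a counterexample to one assertion of the original theorem. The proofs are outlined in Section \ref{outlinesec} and given in Sections \ref{blocksec} and \ref{proofsec}.

\begin{notation}
The cardinality of a set $A$ is $|A|$ and its closure is $\overline{A}$. Finite sets count as countable. We use the conventions $1/0=\infty$ and $1/\infty=0$, and we work on a complete probability space. Numbered references to \citet{F2015} follow the accepted version, arXiv:1109.4363.
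\end{notation}

\subsection{Segregated spaces}\label{spacesec}

Fix an integer $\cS\geq2$. Write $W_n=\{1,\ldots,\cS\}^n$ for the words of length $n$, and $W_*=\bigcup_{n\geq0}W_n$ for the tree of all words, rooted at the empty word $\emptyset$. The length, or \emph{level}, of $w$ is $|w|$. If $v$ is a prefix of $w$, possibly $w$ itself, we write $v\preceq w$ and call $w$ a descendant of $v$.

\begin{defn}
A segregated space is a complete metric space $K$, together with a Borel probability measure $\lambda$ and non-empty Borel sets $(K_w)_{w\in W_*}$ called complexes, such that:
\begin{itemize}
\item[\KK1] $K_\emptyset=K$, and each $K_w$ is the disjoint union of $K_{w1},\ldots,K_{w\cS}$;
\item[\KK2] $\max_{w\in W_n}\operatorname{diam}K_w\to0$ as $n\to\infty$;
\item[\KK3] $\lambda(K_w)=\cS^{-|w|}$ for every $w$;
\item[\KK4] every $w$ has a child $wi$ with $\overline{K_{wi}}\subseteq K_w$.
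\end{itemize}
\end{defn}

Examples are the middle third Cantor set, and $[0,1]$ divided into half-open dyadic intervals. Any two complexes are nested or disjoint, each complex has more than one point, and countable sets are $\lambda$-null. By relabelling the children of each word, we may and do assume that \KK4 always holds with $i=1$.

\subsection{The Segregated $\Lambda$-coalescent}\label{modelsec}

Let $(r_n)_{n\geq0}$ be non-negative numbers, not all zero. Independently for each word $w$, \emph{events} $(u,w,p)$ occur at the times $u>0$ of a Poisson process of rate $r_{|w|}$. The \emph{parent points} $p\in K_w$ are independent, with law $\lambda(\,\cdot\mid K_w)$. We discard the null set on which some word has infinitely many events in bounded time, or two simultaneous events.

One particle starts from each point of $K$, and an event $(u,w,p)$ sends the particles then in $K_w$ to $p$. Since a particle may meet infinitely many events, its position $X_{0,t}(x)$ at time $t$ is defined as follows.

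\begin{defn}\label{Xdef}
Fix $x\in K$ and $t\geq0$, and put $u_0=0$, $p_0=x$ and $N_0=-1$. Given $(u_k,p_k,N_k)$, consider the events $(u,w,p)$ with
\[u_k<u\leq t,\qquad |w|>N_k,\qquad p_k\in K_w.\]
If there are none, stop and set $X_{0,t}(x)=p_k$. Otherwise, among those of least level, let $(u_{k+1},w_{k+1},p_{k+1})$ be the latest, and put $N_{k+1}=|w_{k+1}|$. If the procedure never stops, set $X_{0,t}(x)=\lim_kp_k$.
\end{defn}

The limit exists by \KK2 and completeness, because $p_k\in K_{w_k}$ and $K_{w_1}\supseteq K_{w_2}\supseteq\cdots$. This is the definition in Section 2 of \citet{F2015}. In his Section 4 it is altered on a null event, which has no bearing on the statements below.

\subsection{Phase transitions}\label{ressec}

The \emph{blocks} at time $t$ are the non-empty fibres of $X_{0,t}$. The dust $\cD_t$ is the union of the blocks with one point, and $A_t$ is the collection of the other blocks. Put
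\[\tau=\inf\{t\geq0\,;\,\cD_t=\emptyset\}.\]
Our results are expressed through the quantities
\begin{equation}\label{params}
R_n=\sum_{j=0}^nr_j,\qquad \mc L=\limsup_{n\to\infty}\frac{R_n}{n},\qquad t_0=\frac{\log\cS}{\mc L}\in[0,\infty],\qquad F(t)=\sum_{n=0}^\infty\cS^{-n}e^{tR_n}.
\end{equation}
The first result determines the tail of $\tau$ up to a constant factor.

\begin{theorem}\label{tauthm}
Almost surely, $\cD_t$ is uncountable for all $t<\tau$, while $\cD_t=\emptyset$ and $A_t$ is finite for all $t>\tau$. For each fixed $t\in(0,\infty)$, the set $\cD_t$ is almost surely uncountable on $\{\tau\geq t\}$, and
\begin{equation}\label{tail}
\frac1{F(t)}\leq\P[\tau\geq t]\leq\frac{2\cS}{F(t)}.
\end{equation}
\end{theorem}

In particular, the model has almost surely come down from infinity at time $t$, meaning that $X_{0,t}(K)$ is finite, if and only if $F(t)=\infty$.

We say that $\tau$ is \emph{unbounded} if $\P[\tau>t]>0$ for all $t<\infty$. We say that a property holds \emph{before $\tau$} if, almost surely, it holds simultaneously for all $t\in(0,\tau)$. The model is called
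\begin{itemize}
\item \textbf{lower subcritical} if $\tau$ is unbounded, and $\lambda(\cD_t)>0$ and $|A_t|<\infty$ before $\tau$;
\item \textbf{upper subcritical} if $\tau$ is unbounded, and $\lambda(\cD_t)>0$ and $|A_t|=\infty$ before $\tau$;
\item \textbf{semicritical} if $\tau$ is unbounded, and $\lambda(\cD_t)=0$ and $|A_t|=\infty$ before $\tau$;
\item \textbf{critical} if $\lambda(\cD_t)=0$ and $|A_t|=\infty$ before $\tau$, and there is a deterministic \emph{critical time} $t_c\in(0,\infty)$ with $\P[\tau\leq t_c]=1$ and $0<\P[\tau>t]<1$ for all $t\in(0,t_c)$;
\item \textbf{supercritical} if $\tau=0$ almost surely.
\end{itemize}
These are Freeman's definitions, except that he requires $\P[\tau<t_c]=1$ in the critical phase. With that requirement the classification is false, as Example \ref{counter} shows. The last sentence of the next theorem says exactly when the requirement is met.

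\begin{theorem}\label{phasethm}
The model lies in exactly one of the five phases. It is
\begin{itemize}
\item lower subcritical if and only if $\sum\cS^nr_n<\infty$;
\item upper subcritical if and only if $\sum\cS^nr_n=\infty$ and $\sum r_n<\infty$;
\item semicritical if and only if $\sum r_n=\infty$ and $\mc L=0$;
\item critical if and only if $0<\mc L<\infty$;
\item supercritical if and only if $\mc L=\infty$.
\end{itemize}
In the critical phase the critical time is $t_0$, and $\P[\tau<t_0]=1$ if and only if $F(t_0)=\infty$.
\end{theorem}

The same tools describe the model at time $\tau$. This is not needed for Theorem \ref{phasethm}.

\begin{cor}\label{taucor}
Suppose that the model is not supercritical. Then, almost surely, $0<\tau<\infty$ and the following hold. If $\tau<t_0$ then $\cD_\tau=\emptyset$ and $A_\tau$ is finite. If $\tau=t_0$ then $\cD_\tau$ is uncountable.
\end{cor}

\subsection{Comparison to Freeman's theorem}\label{compsec}

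Theorem \ref{phasethm} is Theorem 3 of \citet{F2015}, under the same hypotheses, with two corrections. The first concerns a misprint. His equation (1.4) gives the critical time as $\mc L/\log\cS$, although his proof uses the correct value $(\log\cS)/\mc L$. The second concerns the assertion that $\tau<t_0$ almost surely.

\begin{example}\label{counter}
On any segregated space, take $r_0=0$ and $r_n=\log\frac{\cS(n+1)}{n+3}\geq0$ for $n\geq1$. Then
\[\cS^{-n}e^{R_n}=\frac6{(n+2)(n+3)},\qquad \mc L=\log\cS,\qquad t_0=1,\qquad F(1)=3,\]
and $F(t)=\infty$ for $t>1$. By \eqref{tail}, $\tau\leq1$ almost surely and $\P[\tau=1]\geq1/3$. Hence no $t_c$ satisfies both $\P[\tau<t_c]=1$ and $\P[\tau>t]>0$ for all $t<t_c$. Under the original definitions this model would belong to none of the five phases.
\end{example}

The slip occurs in Case 3 of the proof of Freeman's Lemma 3.9. There a series is bounded from below by replacing its denominators with their infimum, which in fact bounds it from above. The example also contradicts his Corollary 4, which asserts that $\cD_\tau=\emptyset$ almost surely. Corollary \ref{taucor} is the corrected form of that result, and together with Theorem \ref{tauthm} it contains his Theorem 2.

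The original argument occupies eighteen lemmas in Section 3 of \citet{F2015}. It also needs an exact description of the blocks and the joint measurability of the flow (his Section 2), and a separate treatment of complexes that are not closed (his Section 4). It quotes four results on GWVEs: the extinction criterion of \citet{J1976}, the dichotomy between extinction and explosion in \citet{J1974}, the growth theorem of \citet{DB1992}, and a description of the conditioned process from \citet{L1992}. We need none of these four, nor the exact description of the blocks, the flow property or joint measurability.

We do retain several of Freeman's ideas. These are the tree of clocks that have not yet rung, the comparison of $\tau$ with its extinction time, the computations of total rates, and the use of \KK4 infinitely often along a branch to obtain a point of $K$.

\subsection{Connections to branching processes and percolation}\label{connsec}

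The survival estimate in Lemma \ref{survival} is not new. Apart from the constant, it is a special case of the theorem of \citet{L1992} on percolation on trees, which was sharpened by \citet{M1998}. Bounds of this kind for GWVEs appear in \citet{A1975}, \citet{D2009} and \citet{K2020}. The method of telescoping reciprocals is also classical; Kersting presents it in terms of \emph{shape functions}. For binomial offspring it takes a few lines, which we include. Lyons's criterion shows that a tree can percolate at its critical point, and Example \ref{counter} is an instance of this.

The positive measure statement in Lemma \ref{measure} is known from \citet{F2015} and, for fat fractal percolation, from \citet{B2012}. Both deduce it from the positivity of the limit of a branching process martingale. We use only a first moment. Lemma \ref{uncountable} is related to the work of \citet{PP1995} on the number of ends of percolation clusters in trees. Here we must also ensure that the branches we find correspond to points of $K$. Our way of applying L\'evy's zero-one law is a standard device.

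\subsection{Outline of the proofs}\label{outlinesec}

Let the \emph{clock} $\cE_w\in(0,\infty]$ be the time of the first event of the word $w$. The clocks are independent, and $\P[\cE_w>t]=e^{-tr_{|w|}}$. Call $w$ \emph{intact} at time $t$ if $\cE_v>t$ for all $v\preceq w$, and let $\sB^t_n$ be the set of intact words of level $n$. Define
\[U_t=\bigcap_{n\geq0}\ \bigcup_{w\in\sB^t_n}K_w,\qquad Q_t=\{\sB^t_n\neq\emptyset\text{ for all }n\}.\]
Thus $U_t$ is the set of points that no event has touched by time $t$, and $Q_t$ is the event that the GWVE $(|\sB^t_n|)_{n\geq0}$ survives. Both decrease with $t$.

Lemma \ref{blocks} is deterministic. It shows that $\cD_t$ is $U_t$ with countably many points removed, and it gives a test for $A_t$ to be infinite. Lemma \ref{survival} estimates $\P[Q_t]$, and Lemma \ref{measure} decides whether $U_t$ is null. Lemma \ref{uncountable} shows that $U_t$ is almost surely uncountable on $Q_t$, so that the removed points do not matter. The three probabilistic lemmas concern a fixed time, and monotonicity then gives the statements for all times.

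\section{Dust and blocks}\label{blocksec}

Say that $w$ is \emph{maximal} at time $t$ if $\cE_w\leq t$ and $\cE_v>t$ for every proper prefix $v$ of $w$. The complexes of the maximal words partition $K\setminus U_t$.

\begin{lemma}\label{blocks}
The following hold for every $t\geq0$.
\begin{enumerate}
\item[(a)] $\cD_t\subseteq U_t$, the set $U_t\setminus\cD_t$ is countable, and $|A_t|$ is at most the number of maximal words.
\item[(b)] If $Q_t$ fails, then $\cD_t=\emptyset$ and $A_t$ is finite.
\item[(c)] If $U_t$ is infinite and contains no complex, then $A_t$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
By Definition \ref{Xdef}, $X_{0,t}$ fixes each point of $U_t$. Let $w$ be maximal. For every $x\in K_w$, the first event selected is the last event of $w$ in $(0,t]$. The later selections depend on $x$ only through this event, and all the selected parent points lie in $K_w$. Therefore
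\begin{equation}\label{collapse}
X_{0,t}\text{ maps }K_w\text{ to a single point of }\overline{K_w}.
\end{equation}
Put $Y=X_{0,t}(K\setminus U_t)$. By \eqref{collapse}, $Y$ is countable and has no more elements than there are maximal words. The fibre over a point of $Y$ contains a complex, so it is not a singleton. The other blocks are the sets $\{x\}$ with $x\in U_t\setminus Y$. Hence $\cD_t=U_t\setminus Y$ and $|A_t|=|Y|$, which proves (a).

If $\sB^t_n=\emptyset$, then $U_t=\emptyset$ and every maximal word has level at most $n$. So (b) follows from (a).

For (c), let $x\in U_t$ and let $K_v$ be any complex containing $x$. As $K_v\not\subseteq U_t$, it meets $K_w$ for some maximal $w$. Since $x\notin K_w$, we must have $K_w\subseteq K_v$, and so $Y$ meets $\overline{K_v}$ by \eqref{collapse}. Letting $|v|\to\infty$ and using \KK2, we obtain $x\in\overline Y$. Thus $\overline Y$ contains the infinite set $U_t$, and $Y$ is infinite.
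\end{proof}

From here on we work only with the clocks.

\section{Proof of the phase transitions}\label{proofsec}

In Sections \ref{degsec} and \ref{dustsec} the time $t\in(0,\infty)$ is fixed, and the rates are allowed to be all zero. We write $\cF_n=\sigma(\cE_w\,;\,|w|\leq n)$ and $m_n=\E|\sB^t_n|=\cS^ne^{-tR_n}$, so that $F(t)=\sum_n1/m_n$.

\subsection{Degeneracy of the GWVE}\label{degsec}

\begin{lemma}\label{survival}
We have $1/F(t)\leq\P[Q_t]\leq2\cS/F(t)$.
\end{lemma}

\begin{proof}
For $x\in(0,1]$ let $f(x)=1-(1-x)^{\cS}$. Since $(1-x)^\cS\leq(1+x)^{-\cS}\leq1/(1+\cS x)$, we have $f(x)\geq\cS x/(1+\cS x)$. In the other direction,
\[f(x)=x\sum_{j=0}^{\cS-1}(1-x)^j\leq x\big(1+(\cS-1)(1-x)\big)\leq\cS x(1-x/2)\leq\frac{\cS x}{1+x/2}.\]
Taking reciprocals gives
\begin{equation}\label{recip}
\frac1{2\cS}\leq\frac1{f(x)}-\frac1{\cS x}\leq1.
\end{equation}

Fix $N$. For $n\leq N$, let $q_n>0$ be the probability that a given word of level $n$ has a descendant in $\sB^t_N$, conditional on that word being intact. Then $q_N=1$, and $q_n=f(e^{-tr_{n+1}}q_{n+1})$ for $n<N$. Put $x=e^{-tr_{n+1}}q_{n+1}$ in \eqref{recip} and divide by $m_n$. As $m_n\cS x=m_{n+1}q_{n+1}$, this gives
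\[\frac1{2\cS\,m_n}\leq\frac1{m_nq_n}-\frac1{m_{n+1}q_{n+1}}\leq\frac1{m_n}.\]
Sum over $n<N$ and add $1/(m_Nq_N)=1/m_N$. Since $m_0q_0=\P[\sB^t_N\neq\emptyset]$, we obtain
\[\frac1{2\cS}\sum_{n=0}^N\frac1{m_n}\leq\frac1{\P[\sB^t_N\neq\emptyset]}\leq\sum_{n=0}^N\frac1{m_n}.\]
Now let $N\to\infty$.
\end{proof}

\subsection{Dust and the GWVE}\label{dustsec}

\begin{lemma}\label{measure}
If $\sum r_n=\infty$, then $\lambda(U_t)=0$ almost surely. If $\sum r_n<\infty$, then $\lambda(U_t)>0$ almost surely on $Q_t$.
\end{lemma}

\begin{proof}
By \KK3, the variables $Z_n=\cS^{-n}|\sB^t_n|\leq 1$ decrease to $\lambda(U_t)$. Letting $k\to\infty$ in $\E[Z_k\mid\cF_n]=e^{-t(R_k-R_n)}Z_n$ gives
\[\E[\lambda(U_t)\mid\cF_n]=c_nZ_n,\qquad\text{where }c_n=\exp\Big(-t\sum_{j>n}r_j\Big).\]
If $\sum r_n=\infty$ then $c_n=0$, which proves the first claim. Otherwise $c_n\to1$. Since $\lambda(U_t)\leq Z_n$, the display shows that $\P[\lambda(U_t)>0\mid\cF_n]\geq c_n$ on $\{Z_n>0\}\supseteq Q_t$. Taking expectations and letting $n\to\infty$, we get $\P[\lambda(U_t)>0]\geq\P[Q_t]$. The second claim follows, because $\{\lambda(U_t)>0\}\subseteq Q_t$.
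\end{proof}

L\'evy's zero-one law \citep[Section 4.6]{Du2019} states that if $H\in\sigma(\bigcup_n\cF_n)$, then $\P[H\mid\cF_n]$ converges almost surely to the indicator of $H$. Consequently, for any such $H$ and any constant $c>0$,
\begin{equation}\label{levy}
\text{if }\P[H\mid\cF_n]\geq c\text{ a.s.\ for infinitely many }n,\text{ then }\P[H]=1.
\end{equation}

\begin{lemma}\label{uncountable}
Almost surely on $Q_t$, the set $U_t$ is uncountable.
\end{lemma}

\begin{proof}
Call a word \emph{live} if it has infinitely many intact descendants. A live word is intact and has a live child, and $Q_t$ is the event that the root is live.

Fix a word $w$. For $n\geq|w|$ and each letter $i$, let $G_{n,i}$ be the event that $vi$ is live for some $v\in\sB^t_n$ with $v\succeq w$. The subtrees rooted at level $n+1$ carry independent, identically distributed families of clocks, which are independent of $\cF_n$. So, given $\cF_n$, the events $G_{n,1},\ldots,G_{n,\cS}$ are independent and have a common probability $a$. The conditional probability that either all or none of them occur is
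\[a^\cS+(1-a)^\cS\geq2^{-\cS}.\]
By \eqref{levy}, almost surely there is some $n\geq|w|$ for which all or none of them occur. If $w$ is live then at least one occurs, and so all do.

There are only countably many words. Hence, almost surely, for every live $w$ we can choose two live proper descendants $w'$ and $w''$ of the same level, ending in the letters $1$ and $2$ respectively. By our convention on \KK4,
\begin{equation}\label{split}
\overline{K_{w'}}\subseteq K_w,\qquad K_{w''}\subseteq K_w,\qquad K_{w'}\cap K_{w''}=\emptyset.
\end{equation}

On $Q_t$, start from the root and repeatedly pass from the current word $w$ to either $w'$ or $w''$, taking the first option infinitely often. This gives a decreasing sequence of complexes, which by \eqref{split} has the same intersection as the sequence of their closures. By \KK2 and completeness, that intersection is a single point. The point lies in $U_t$, because all the words visited are intact. There are uncountably many such sequences of choices, and by \eqref{split} they give distinct points.
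\end{proof}

\subsection{Proof of Theorems \ref{tauthm}, \ref{phasethm} and Corollary \ref{taucor}}

\begin{proof}[Proof of Theorem \ref{tauthm}]
Define
\begin{equation}\label{pin}
\pi_n=\max_{w\in W_n}\ \min_{v\preceq w}\cE_v,
\end{equation}
so that $\sB^t_n\neq\emptyset$ if and only if $t<\pi_n$. The $\pi_n$ decrease to a limit $\pi$.

Almost surely, the conclusion of Lemma \ref{uncountable} holds at every positive rational time; assume that it does. If $t<\pi$, choose a rational $s\in(t,\pi)$. Then $Q_s$ occurs, so $U_t\supseteq U_s$ is uncountable, and by Lemma \ref{blocks}(a) so is $\cD_t$. If $t>\pi$, then $Q_t$ fails, so by Lemma \ref{blocks}(b) $\cD_t=\emptyset$ and $A_t$ is finite. Thus $\tau=\pi$ almost surely, and the first assertion follows.

For fixed $t\in(0,\infty)$, almost surely no clock equals $t$. So, up to null events,
\[\{\tau\geq t\}=\{\pi_n\geq t\text{ for all }n\}=\{\pi_n>t\text{ for all }n\}=Q_t.\]
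Lemmas \ref{uncountable} and \ref{survival} now give the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phasethm}]
We determine in turn the three features that define the phases.

\textbf{The lifetime of the dust.} By the root test, $F(t)<\infty$ for $0<t<t_0$ and $F(t)=\infty$ for $t>t_0$. By \eqref{tail}, therefore, $\tau\leq t_0$ almost surely, and $\P[\tau>t]\geq\P[\tau\geq s]>0$ whenever $0\leq t<s<t_0$. In particular, $\tau$ is unbounded if $\mc L=0$, and $\tau=0$ almost surely if $\mc L=\infty$. If $0<\mc L<\infty$, then \eqref{tail} at $t_0$ shows that $\P[\tau<t_0]=1$ if and only if $F(t_0)=\infty$. Finally, choose $N$ with $r_N>0$. Almost surely $\tau\leq\pi_N\leq\max_{w\in W_N}\cE_w<\infty$, and so $\P[\tau>t]<1$ for every $t>0$.

\textbf{The measure of the dust.} Almost surely, the conclusions of Lemma \ref{measure} hold at every positive rational time. Given $t\in(0,\tau)$, choose rationals with $0<s<t<s'<\tau$. Then $Q_{s'}$ occurs and, by Lemma \ref{blocks}(a),
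\[\lambda(U_{s'})\leq\lambda(U_t)=\lambda(\cD_t)\leq\lambda(U_s).\]
So, before $\tau$, we have $\lambda(\cD_t)>0$ if $\sum r_n<\infty$, and $\lambda(\cD_t)=0$ if $\sum r_n=\infty$.

\textbf{The number of non-singleton blocks.} The total rate of all the clocks is $\sum\cS^nr_n$. If this is finite, then almost surely only finitely many clocks ring in each bounded interval, and by Lemma \ref{blocks}(a) $A_t$ is finite for all $t$. If it is infinite, then the clocks of the descendants of any word $w$ have total rate $\sum_{n\geq|w|}\cS^{n-|w|}r_n=\infty$, so $\inf_{v\succeq w}\cE_v=0$ almost surely. Hence, almost surely, no $U_t$ with $t>0$ contains a complex. By Theorem \ref{tauthm}, $U_t\supseteq\cD_t$ is infinite before $\tau$. Lemma \ref{blocks}(c) then gives $|A_t|=\infty$ before $\tau$.

To finish, note that
\[\sum\cS^nr_n<\infty\quad\Longrightarrow\quad\sum r_n<\infty\quad\Longrightarrow\quad\mc L=0.\]
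So exactly one of the five conditions in the theorem holds. By the three steps above, each condition implies the corresponding phase, with critical time $t_0$ in the critical case. The phases are mutually exclusive, so the converse implications hold as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{taucor}]
Here $t_0>0$. We saw above that $\tau=\pi<\infty$ almost surely. The assertion about $\{\tau=t_0\}$ is vacuous if $t_0=\infty$, and otherwise it is Theorem \ref{tauthm} at the fixed time $t_0$.

Fix $t\in(0,t_0)$ and put $T_n=\sum_{k\geq n}1/m_k$. Let $\theta_n$ be the probability of $Q_t$ for the rates $(0,r_{n+1},r_{n+2},\ldots)$. Lemma \ref{survival} gives
\[\theta_n\geq\frac1{m_nT_n}=1-\frac{T_{n+1}}{T_n}.\]
Since $t<t_0$, the sequence $T_n$ tends to zero at least exponentially fast. Hence $T_{n+1}/T_n$ does not tend to $1$, and $\limsup_n\theta_n>0$.

Let $w$ be the lexicographically first word attaining the maximum in \eqref{pin}. Given $\cF_n$, with probability $\theta_n$ there are arbitrarily long descending paths from $w$ on which every clock strictly below $w$ exceeds $t$. In that case $\pi\geq\min(\pi_n,t)$. So, by \eqref{levy}, almost surely
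\[\pi\geq\min(\pi_n,t)\quad\text{for some }n.\]
As each $\pi_n$ is positive, this gives $\pi>0$. Applying it for every rational $t\in(0,t_0)$ shows that, almost surely on $\{\pi<t_0\}$, we have $\pi=\pi_n$ for some $n$. Then $\sB^\pi_n=\emptyset$, and Lemma \ref{blocks}(b) completes the proof.
\end{proof}

\end{document}
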